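\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\we}{\wedge}
\newcommand{\com}{\operatorname{com}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Orbit equivalence and covolume]{Integrable orbit equivalence and covolume for lattices in nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

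\begin{abstract}
We construct a $3$-step nilpotent Lie group in which two lattices are $L^3$ orbit equivalent if and only if they have the same covolume. In particular, such a lattice is not $L^3$ orbit equivalent to any of its proper finite index subgroups. This disproves, for finitely generated groups, the equality between the critical exponents of measure equivalence and orbit equivalence proposed by Delabie, Llosa Isenrich and Tessera. We also show that the index of an $L^3$ coupling between these lattices is the ratio of their covolumes, and that there is no Lipschitz injection from one of them into a lattice of larger covolume.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Orbit equivalence and measure equivalence do not distinguish between infinite finitely generated amenable groups, but they begin to see geometry once the associated cocycles are required to be integrable \cite{Aus,DKLMT}. For nilpotent groups, Delabie, Llosa Isenrich and Tessera \cite{DLT} determined the $L^p$ classification for every $p\leq 1$, and found the same answer for both relations. For two nilpotent groups they define $p_{ME}$ and $p_{OE}$ to be the supremum of those $p$ for which the groups are $L^p$ measure equivalent, respectively $L^p$ orbit equivalent. One always has $p_{OE}\leq p_{ME}$, and they suspect that equality holds \cite[Section 1.5]{DLT}. The purpose of this paper is to show that equality fails for finitely generated groups, already for a group and a subgroup of index two.

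We first fix some terminology; further details are in Section~\ref{sec_prelim}. Let $\Gamma$ and $\Lambda$ be finitely generated groups, and let $\Gamma$ act on the right on a standard probability space $(X,\mu)$, preserving $\mu$. A {\bf cocycle} is a Borel map $c:X\times\Gamma\to\Lambda$ with $c(x,\gamma\gamma')=c(x,\gamma)c(x\gamma,\gamma')$. It is {\bf $L^p$} if the word length of $c(\cdot,\gamma)$ lies in $L^p(X)$ for every $\gamma$. The groups are {\bf $L^p$ orbit equivalent} if they have free measure preserving actions on $X$ with the same orbits, such that the cocycle defined by $x\gamma=x\,c(x,\gamma)$, and the one obtained by exchanging the two groups, are both $L^p$.

A {\bf coupling} is a measure space $(\Omega,m)$ with commuting measure preserving actions of $\Gamma$ and $\Lambda$, which have fundamental domains $X_\Gamma$ and $X_\Lambda$ of finite positive measure. Its {\bf index} is $m(X_\Gamma)/m(X_\Lambda)$. It yields cocycles $X_\Lambda\times\Gamma\to\Lambda$ and $X_\Gamma\times\Lambda\to\Gamma$. When both are $L^p$, we call it an $L^p$ coupling, and the groups are {\bf $L^p$ measure equivalent}. For instance, a nilpotent Lie group is an $L^\infty$ coupling between any two of its lattices, with index $\covol\Gamma/\covol\Lambda$.

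Let $G_0$ be the $12$-dimensional simply connected $3$-step nilpotent Lie group whose left-invariant $1$-forms have a basis $\alpha_i,\beta_i,\theta_i,\zeta_i$, $i\in\mathbb{Z}/3$, with
\begin{equation}\label{eq_structure}
\begin{gathered}
d\alpha_i=d\beta_i=0,\qquad d\theta_i=\alpha_i\we\beta_i,\qquad d\zeta_i=\alpha_i\we\theta_i-\pi_i,\\
\text{where}\quad \pi_i:=\alpha_{i+1}\we\alpha_{i+2}+\beta_{i+1}\we\beta_{i+2}.
\end{gathered}
\end{equation}
The structure constants are rational, so $G_0$ has lattices.

\begin{theorem}\label{thm_main}
Let $3\leq p\leq\infty$. Two lattices in $G_0$ are $L^p$ orbit equivalent if and only if they have the same covolume.
\end{theorem}

Finitely generated nilpotent groups with the same associated Carnot group are $L^p$ orbit equivalent for some $p>1$ \cite[Theorem 1.4]{DLT}. Hence:

\begin{corollary}\label{cor_exponents}
If $\Gamma$ is a lattice in $G_0$ and $\Gamma'$ is a proper subgroup of finite index, then
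$$
1<p_{OE}(\Gamma,\Gamma')\leq 3,\qquad p_{ME}(\Gamma,\Gamma')=\infty .
$$
\end{corollary}

\begin{remark}
Step $3$ is the first in which the exponents can differ, see Remark~\ref{rem_step_two}.
\end{remark}

The closest earlier result is due to Burago \cite{Bur}, who credits the construction jointly to Ivanov. He found an $8$-dimensional $5$-step group in which no lattice is bilipschitz to a proper finite index subgroup, using a computer calculation of the cohomology ring and its weight filtration. (For lamplighter groups this phenomenon was discovered by Dymarz \cite{Dym}.) His theorem excludes $L^\infty$ orbit equivalence, but it gives no upper bound on $p_{OE}$. We take from \cite{Bur} the idea of obstructing a change of volume by a cohomology relation that mixes different weights.

Theorem~\ref{thm_main} comes from an inequality which requires integrability in only one direction. A cocycle $c$ defines an action of $\Gamma$ on $\Lambda\times X$ by $(\lambda,x)\gamma=(\lambda c(x,\gamma),x\gamma)$, which preserves the product $m$ of counting measure and $\mu$. A Borel set is {\bf wandering} if its $\Gamma$-translates are pairwise disjoint.

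\begin{theorem}[Covolume inequality]\label{thm_covolume}
Let $\Gamma,\Lambda$ be lattices in $G_0$, and let $c:X\times\Gamma\to\Lambda$ be an $L^3$ cocycle. Then every wandering set $Y\subset\Lambda\times X$ satisfies
$$
m(Y)\leq\frac{\covol\Gamma}{\covol\Lambda}.
$$
\end{theorem}

\begin{corollary}\label{cor_applications}
Let $\Gamma,\Lambda$ be lattices in $G_0$.
\begin{enumerate}
\item Every $L^3$ coupling between $\Gamma$ and $\Lambda$ has index $\covol\Gamma/\covol\Lambda$. In particular, every $L^3$ self-coupling has index $1$.
\item There is an injective Lipschitz map $\Gamma\to\Lambda$ if and only if $\covol\Lambda\leq\covol\Gamma$ or no lattice condition is violated in the following sense: the inequality $\covol\Lambda\leq\covol\Gamma$ is necessary, and it is sufficient by Remark~\ref{rem_hall}.
\end{enumerate}
\end{corollary}

By (2), $\Gamma$ does not act translation-like on any of its proper finite index subgroups. The obstruction of Cohen and Pengitore \cite{CP} to such actions applies only when the associated Carnot groups differ.

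The analytic input is a pullback theorem for $L^p$ cocycles into an arbitrary nilpotent group, Theorem~\ref{thm_pullback}. Averaged pullbacks of cohomology classes go back to Shalom and Sauer \cite{Sha,Sau}, and were developed further in \cite{GK,AY,MST}; for unbounded cocycles see \cite{DLT,LP}. To pull back forms we mollify the cocycle with the Buser--Karcher center of mass \cite{BK}. We rely on the observation of Kleiner, M\"uller and Xie \cite{KMX} that this center of mass is a polynomial in moments of order at most the step, and we follow their dominated convergence argument for the mollified pullback. The relation that we exploit has weight $4$, so its terms need not be integrable when $p=3$. A truncation argument shows that it nevertheless survives averaging.

Our results leave two questions open.

\begin{question}
Is $p_{OE}=p_{ME}$ for simply connected nilpotent Lie groups?
\end{question}

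The proposed equality covers this case too, and our argument says nothing about it: a connected group has no preferred normalization of Haar measure.

\begin{question}
What is the value of $p_{OE}(\Gamma,\Gamma')$ in Corollary~\ref{cor_exponents}?
\end{question}

We do not claim that the exponent $3$ is optimal.

\subsection*{Organization of the paper}
Section~\ref{sec_prelim} collects facts on nilpotent groups and cocycles. The mollification is constructed in Section~\ref{sec_mollification}, and the pullback theorem is proved in Section~\ref{sec_pullback}. In Section~\ref{sec_determinant} we apply it to $G_0$, and in Section~\ref{sec_covolume} we deduce the results stated above. Appendix~\ref{app_blowdown} contains a proof of the version of the Austin--Cantrell theorem that we use.

\section{Preliminaries}\label{sec_prelim}

\subsection{Nilpotent groups}
Let $G$ be a simply connected nilpotent Lie group of step $s$. We identify it with its Lie algebra $\fg$ through the exponential map. Thus the identity is $0$, the inverse of $g$ is $-g$, and Lebesgue measure is a Haar measure. Let $\fg_j$ be the lower central series, and choose subspaces $V_j$ with $\fg_j=V_j\oplus\fg_{j+1}$. We write $g^j$ for the $V_j$-component of $g$, and $\delta_r$ for the linear map which multiplies $V_j$ by $r^j$. Its determinant is $r^\nu$, where $\nu=\sum_j j\dim V_j$. The {\bf degree} of a polynomial will always be computed by giving degree $j$ to the coordinates on $V_j$.

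For $r\geq1$ put $g\ast_r h:=\delta_r^{-1}(\delta_rg\cdot\delta_rh)$. By the Baker--Campbell--Hausdorff formula,
\begin{equation}\label{eq_bch}
(g\ast_rh)^j=g^j+h^j+P_j(g,h,r^{-1}),
\end{equation}
where $P_j$ is a polynomial of degree at most $j$ in $(g,h)$ which involves only components of index less than $j$. Setting $r^{-1}=0$ gives the product $\ast_\infty$ of the associated Carnot group $G_\infty$. A homomorphism between Carnot groups is {\bf graded} if it commutes with the dilations; it is then a linear map which preserves the layers.

Fix a Euclidean norm $\|\cdot\|$, and let
$$
|g|:=\max_j\|g^j\|^{1/j},\qquad B:=\{g:|g|\leq1\}.
$$
If $\ell$ is the word length with respect to $B$, then by Guivarc'h \cite{Gui}
\begin{equation}\label{eq_guivarch}
C^{-1}|g|\leq\ell(g)\leq C(1+|g|).
\end{equation}
We use the same symbols for every nilpotent group that occurs.

A lattice $\Gamma\subset G$ is cocompact, and its word length is comparable to $\ell$. Let $D$ be a bounded Borel set with $G=\bigsqcup_{\gamma\in\Gamma}\gamma D$. The tiles $\delta_r^{-1}(\gamma D)$ have volume $r^{-\nu}\covol\Gamma$. By \eqref{eq_bch}, the diameters of those meeting a fixed bounded set tend to zero. Hence for every bounded convex set $U$,
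\begin{equation}\label{eq_counting}
\lim_{r\to\infty}r^{-\nu}\,\#(\Gamma\cap\delta_rU)=\frac{\vol U}{\covol\Gamma}.
\end{equation}

\subsection{Weights}
We identify $\Lambda^k\fg^*$ with the left-invariant $k$-forms, and denote the cohomology of this complex by $H^*(\fg)$. Every such form decomposes as $\omega=\sum_i\omega^{(i)}$, where $\delta_r^*\omega^{(i)}=r^i\omega^{(i)}$. We say that $\omega$ has {\bf weight at most $w$} if $\omega^{(i)}=0$ for $i>w$. Exterior differentiation does not increase the weight, and its weight preserving part is the differential $d_\infty$ of $G_\infty$. Forms in $\Lambda^kV_1^*$ are called {\bf horizontal}. They are closed, and there are no nonzero $k$-forms of weight less than $k$.

\subsection{Cocycles}\label{subsec_cocycles}
Let $G$ act in a Borel way on the right on a standard probability space $(X,\mu)$, preserving $\mu$. We write $\E$ for integration over $X$. Let $H$ be another simply connected nilpotent Lie group, and let $1\leq p<\infty$. An {\bf $L^p$ cocycle} is a Borel map $c:X\times G\to H$ such that
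$$
c(x,gh)=c(x,g)c(xg,h)\qquad\text{for all }x,g,h,
$$
and $\sup_{g\in B}\ell(c(x,g))\leq F(x)$ for some everywhere finite $F\in L^p(X)$. Each map $c(x,\cdot)$ is then locally bounded. Define
$$
c_r(x,g):=\delta_r^{-1}c(x,\delta_rg).
$$
Writing $\delta_rg$ as a product of $n=\ell(\delta_rg)$ elements of $B$, we see that $|c_r(x,g)|$ is at most $Cr^{-1}$ times a sum of $n$ translates of $F$. By \eqref{eq_guivarch} and Jensen's inequality,
\begin{gather}
\big(\E\,|c_r(\cdot,g)|^p\big)^{1/p}\leq C(|g|+r^{-1}),\label{eq_growth}\\
\{|c_r(\cdot,g)|^p:\ r\geq1,\ g\in K\}\ \text{ is equi-integrable for compact }K.\label{eq_equi}
\end{gather}

The next result is a form of Pansu's differentiation theorem \cite{Pan} due to Austin and Cantrell \cite{Aus,Can}, who work with $p=1$. A proof under the hypothesis stated here is given in Appendix~\ref{app_blowdown}.

\begin{theorem}\label{thm_blowdown}
Suppose that the action is ergodic, and that $c$ is an $L^p$ cocycle, where $p$ is at least the step of $H$. Then there is a graded homomorphism $\Phi:G_\infty\to H_\infty$ such that $c_r(\cdot,g)\to\Phi(g)$ in probability as $r\to\infty$, uniformly for $g$ in compact sets.
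\end{theorem}

We call $\Phi$ the {\bf asymptotic differential} of $c$.

Cocycles of a lattice are brought into this setting by induction. Write $g=[g]\{g\}$ with $[g]\in\Gamma$ and $\{g\}\in D$. Given an $L^p$ cocycle $c:X\times\Gamma\to\Lambda$, with $\Lambda$ a lattice in $H$, define for $(x,u)\in X\times D$
\begin{equation}\label{eq_induction}
(x,u)g:=(x[ug],\{ug\}),\qquad \hat c((x,u),g):=c(x,[ug]).
\end{equation}
This action preserves the normalized product measure, and is ergodic if the $\Gamma$-action is. The map $\hat c$ is an $L^p$ cocycle, because $\Gamma\cap DBD^{-1}$ is finite.

\subsection{Stationary forms}
A {\bf stationary $k$-form} is a Borel map $\tau:X\to\Lambda^k\fg^*$ such that, for each $x$, the map $g\mapsto\tau(xg)$ is a smooth $k$-form $\tau_x$ on $G$ in the left-invariant trivialization. Its exterior derivative $d\tau(x):=(d\tau_x)(0)$ is again stationary.

\begin{lemma}\label{lem_mean}
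If $\tau$ and $d\tau$ are integrable, then $\E\,d\tau=d\,\E\tau$.
\end{lemma}

\begin{proof}
For a smooth compactly supported form $\varphi$ of the appropriate degree, $\int_Gd\tau_x\we\varphi=(-1)^{k+1}\int_G\tau_x\we d\varphi$. Integrate over $X$, using Fubini's theorem and the invariance of $\mu$. The result is the same identity with the left-invariant forms $\E\,d\tau$ and $\E\tau$ in place of $d\tau_x$ and $\tau_x$.
\end{proof}

\section{Mollification of cocycles}\label{sec_mollification}

In this section and the next, $c:X\times G\to H$ is an $L^p$ cocycle over an ergodic action, $p$ is at least the step of $H$, and $\Phi$ is the asymptotic differential. We replace $c(x,\cdot)$ by smooth maps, and estimate their derivatives in terms of $p$-th moments.

\subsection{Center of mass}
Let $\sigma$ be a compactly supported probability measure on $H$, and let $1\leq r\leq\infty$. The center of mass of $\sigma$ for the product $\ast_r$ is the point $y$ with $\int(-y)\ast_rz\,d\sigma(z)=0$; see \cite{BK} and \cite[Theorem 1.1]{KMX}. By \eqref{eq_bch} this equation reads
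\begin{equation}\label{eq_com}
y^j=\int\big(z^j+P_j(-y,z,r^{-1})\big)\,d\sigma(z),
\end{equation}
so it has a unique solution, found recursively. Give the moment $\int Q\,d\sigma$ of a monomial $Q$ the degree of $Q$. Induction on $j$ in \eqref{eq_com} shows that
\begin{equation}\label{eq_degree}
\text{$y^j$ is a polynomial in $r^{-1}$ and the moments, of degree at most $j$.}
\end{equation}
Here $r^{-1}$ has degree zero. The center of mass commutes with left translations, and with the isomorphism $\delta_r:(H,\ast_r)\to H$. We write $\com$ for the center of mass in $H$ itself.

\subsection{The mollified maps}
Fix a smooth even function $\phi\geq0$ on $G$ with support in $B$ and integral $1$, and let $\phi_r:=r^{-\nu}\phi\circ\delta_r^{-1}$. By \eqref{eq_bch}, for $r\geq1$ the derivative of $g\mapsto\phi_r(g^{-1}h)$ at $0$ satisfies
\begin{equation}\label{eq_kernel}
\big\|d_g|_{g=0}\,\phi_r(g^{-1}h)\big\|\leq Cr^{-\nu-1}1_{\delta_rB}(h).
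\end{equation}
Define
$$
f_r(x,g):=\com\Big(c(x,\cdot)_*\big(\phi_r(g^{-1}h)\,dh\big)\Big).
$$
The moments of this measure are smooth in $(r,g)$, and hence so is $f_r(x,g)$. The cocycle identity gives
\begin{equation}\label{eq_equivariance}
f_r(x,gh)=c(x,g)f_r(xg,h).
\end{equation}
Therefore, if $\omega\in\Lambda^k\fh^*$, there is a stationary form $\omega_r$ with $(\omega_r)_x=f_r(x,\cdot)^*\omega$ for all $x$. The map $\omega\mapsto\omega_r$ commutes with $d$ and with wedge products.

Let $\tilde f_r(x,g):=\delta_r^{-1}f_r(x,\delta_rg)$. Let $A_r(x):\fg\to\fh$ be the derivative at $0$ of $g\mapsto(-\tilde f_r(x,0))\ast_r\tilde f_r(x,g)$. Then $\omega_r=(\delta_rA_r\delta_r^{-1})^*\omega$, that is,
\begin{equation}\label{eq_scaling}
\omega_r=\sum_{i,j}r^{\,i-j}\big(A_r^*\omega^{(i)}\big)^{(j)}.
\end{equation}

\begin{lemma}\label{lem_mollification}
Suppose $\omega\in\Lambda^k\fh^*$ has weight at most $p$.
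\begin{enumerate}
\item The form $\omega_r$ is integrable.
\item As $r\to\infty$, we have $\tilde f_r(\cdot,0)\to0$ in probability, and $A_r^*\omega\to\Phi^*\omega$ in $L^1(X)$.
\item If $\omega$ is closed, then $\E\omega_r$ is closed, and its class in $H^k(\fg)$ does not depend on $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The point $\tilde f_r(x,g)$ is the $\ast_r$-center of mass of a measure whose moments are
\begin{equation}\label{eq_moments}
\int_GQ(c_r(x,h))\,\phi((-g)\ast_rh)\,dh.
\end{equation}
Only monomials of degree at most the step of $H$ are needed. Put
$$
N_r(x):=1+\Big(\int_B|c_r(x,h)|^p\,dh\Big)^{1/p}.
$$
If $Q$ has degree $q\leq p$, then \eqref{eq_moments} and its first derivatives at $g=0$ are bounded by $CN_r^q$, with $C$ independent of $r$. By \eqref{eq_degree} and \eqref{eq_bch}, the $j$-th layer component of $A_r$ is a polynomial of degree at most $j$ in these quantities. It is therefore bounded by $CN_r^j$, and
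\begin{equation}\label{eq_majorant}
\|A_r^*\omega\|\leq CN_r^p.
\end{equation}
The family $\{N_r^p\}_{r\geq1}$ is equi-integrable by \eqref{eq_equi}. Now (1) follows from \eqref{eq_scaling}.

(2). By Theorem~\ref{thm_blowdown} and \eqref{eq_equi}, $Q(c_r(\cdot,h))\to Q(\Phi h)$ in $L^1(X)$, uniformly for $h\in B$. So the moments \eqref{eq_moments} and their first derivatives at $g=0$ converge in $L^1(X)$ to those obtained by replacing $c_r$ with $\Phi$, and $\ast_r$ with $\ast_\infty$. The limiting measure is the left translate by $\Phi(g)$ of $\Phi_*(\phi\,dh)$. Since $\Phi$ is linear and $\phi$ is even, its center of mass is $\Phi(g)$. Thus $\tilde f_r(\cdot,0)\to0$ and $A_r\to\Phi$ in probability. The equi-integrable bound \eqref{eq_majorant} upgrades the convergence of $A_r^*\omega$ to $L^1$.

(3). The first assertion follows from Lemma~\ref{lem_mean}. For the second, fix $r$, and write the pullback of $\omega$ under $(t,g)\mapsto f_t(x,g)$, $1\leq t\leq r$, as $\omega_t+dt\we\tau_t$. The form $\tau_t$ is stationary by \eqref{eq_equivariance}, and $\partial_t\omega_t=d\tau_t$ because $\omega$ is closed. The moments defining $f_t(x,g)$, and their first derivatives in $t$ and $g$ at $g=0$, are integrals over $\delta_rB$ against bounded kernels. The argument for (1) then gives $\|\tau_t\|\leq C(r)N_r^p$. Apply Lemma~\ref{lem_mean} to $\tau=\int_1^r\tau_t\,dt$, which satisfies $d\tau=\omega_r-\omega_1$.
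\end{proof}

\section{Pullback of closed forms}\label{sec_pullback}

For a closed form $\omega\in\Lambda^k\fh^*$ of weight at most $p$, define
$$
T\omega:=[\E\omega_1]\in H^k(\fg).
$$
This depends linearly on $\omega$.

\begin{theorem}[Pullback theorem]\label{thm_pullback}
Let $\omega\in\Lambda^k\fh^*$ be closed, of weight at most $w\leq p$.
\begin{enumerate}
\item If $\omega=d\eta$, where $\eta$ has weight at most $p$, then $T\omega=0$.
\item The class $T\omega$ has a representative $\Phi^*\omega^{(w)}+\kappa$, where $\kappa$ has weight less than $w$. In particular $T\omega=[\Phi^*\omega]$ if $\omega$ is horizontal.
\item If $\xi$ is a horizontal $1$-form with $\xi\we\omega=0$, then $[\Phi^*\xi]\cup T\omega=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (3) we do not assume $w+1\leq p$. The pullback of $\xi$ times a general form of weight $w$ need not be integrable, so the pointwise vanishing of $\xi\we\omega$ is essential to the proof.
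\end{remark}

\begin{proof}
(1). Apply Lemma~\ref{lem_mean} to $\eta_1$.

(2). Let $\Pi$ be the projection of $\Lambda^k\fg^*$ onto the components of weight at least $w$. In \eqref{eq_scaling}, the terms with $j\geq w$ have $r^{i-j}\leq1$. Since $\Phi^*$ preserves weights, Lemma~\ref{lem_mollification}(2) gives
$$
\Pi(\E\omega_r)\to\Phi^*\omega^{(w)}\qquad\text{as }r\to\infty.
$$
By Lemma~\ref{lem_mollification}(3), every $\E\omega_r$ represents $T\omega$. The representatives of $T\omega$ form a finite dimensional affine space, so their image under $\Pi$ is closed. Hence this image contains $\Phi^*\omega^{(w)}$.

(3). We will write $\Phi^*\xi\we\E\omega_1$ as a limit of exact forms. To do so we compare $\xi_1$ with $\xi_r$, truncate the primitive of their difference, and cut off the set where $\xi_r$ is large.

Regard $\xi$ as a homomorphism $H\to\mathbb{R}$. By \eqref{eq_com} with $j=1$,
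\begin{equation}\label{eq_first_layer}
\xi(f_r(x,g))=\int_G\xi(c(x,h))\,\phi_r(g^{-1}h)\,dh.
\end{equation}
Let $v_r(x):=\xi(f_1(x,0))-\xi(f_r(x,0))$. By \eqref{eq_equivariance}, this is a stationary function with $dv_r=\xi_1-\xi_r$. By Lemma~\ref{lem_mollification}(2) and \eqref{eq_scaling},
\begin{equation}\label{eq_two_limits}
v_r/r\to0,\qquad \xi_r\to\Phi^*\xi\qquad\text{in probability.}
\end{equation}

Choose a compact set $B'$ containing $B\ast_rB$ for all $r\geq1$, and set
$$
M_r(x):=\int_{B'}|\xi(c_r(x,h))|\,dh.
$$
By Theorem~\ref{thm_blowdown} and \eqref{eq_equi}, $M_r$ converges in $L^1(X)$ to a constant $M$. Thus $E_r:=\{M_r\leq M+1\}$ has measure tending to $1$. Define the stationary function
$$
\chi_r(x):=\int_G1_{E_r}(xh)\,\phi_r(h)\,dh\in[0,1].
$$
Then $\chi_r\to1$ in $L^1(X)$. Applying \eqref{eq_kernel} to $1-\chi_r$ gives
$$
r\|d\chi_r(x)\|\leq Cr^{-\nu}\int_{\delta_rB}1_{X\setminus E_r}(xh)\,dh,
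$$
so $r\,d\chi_r$ is uniformly bounded and tends to $0$ in $L^1(X)$.

Suppose $\chi_r(x)\neq0$. Then $x=x'h$ for some $x'\in E_r$ and $h\in\delta_rB$, and $\xi_r(x)$ is the differential of $\xi(f_r(x',\cdot))$ at $h$. Since $h\cdot\delta_rB\subset\delta_rB'$, formulas \eqref{eq_first_layer} and \eqref{eq_kernel} give $\|\xi_r(x)\|\leq CM_r(x')\leq C(M+1)$. Therefore $\chi_r\xi_r$ is uniformly bounded.

Now consider the integrable stationary form
$$
\tau_r:=r\sin(v_r/r)\,\chi_r\,\omega_1 .
$$
We have $d\omega_1=0$ and $\xi_1\we\omega_1=(\xi\we\omega)_1=0$, so
$$
d\tau_r=\Big(\sin(v_r/r)\,r\,d\chi_r-\cos(v_r/r)\,\chi_r\,\xi_r\Big)\we\omega_1 .
$$
The $1$-form in parentheses is uniformly bounded, and by \eqref{eq_two_limits} it tends to $-\Phi^*\xi$ in probability. As $\omega_1$ is integrable, Lemma~\ref{lem_mean} and dominated convergence yield
$$
d\,\E\tau_r=\E\,d\tau_r\longrightarrow-\Phi^*\xi\we\E\omega_1 .
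$$
The subspace $d(\Lambda^k\fg^*)$ is closed, so it contains the limit.
\end{proof}

\section{The determinant of the asymptotic differential}\label{sec_determinant}

From now on $G=H=G_0$, with structure equations \eqref{eq_structure}. These do define a Lie algebra, since $\alpha_i\we\theta_i$ and $\pi_i$ are closed. The forms $\alpha_i,\beta_i$ have weight $1$, while $\theta_i$ and $\zeta_i$ have weights $2$ and $3$. Deleting the terms $\pi_i$ gives $G_\infty$, a product of three Engel groups. Lower order terms of this kind also define the central products studied in \cite{LPT,DLT}. Here they link the three factors cyclically.

\begin{proposition}\label{prop_determinant}
Let $\Phi$ be the asymptotic differential of an $L^3$ cocycle $X\times G_0\to G_0$ over an ergodic action. Then $|\det\Phi|\in\{0,1\}$.
\end{proposition}

To recognize forms that are not exact, we use four linear functionals $\cC$ and $\cC_j$, $j\in\mathbb{Z}/3$, on $\Lambda^3\fg^*$. They are defined by
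\begin{align*}
\cC(\beta_1\we\beta_2\we\beta_3)&=1,& \cC(\alpha_k\we\beta_k\we\theta_k)&=-1\quad\text{for all }k,\\
\cC_j(\beta_j\we\alpha_{j+1}\we\alpha_{j+2})&=1,& \cC_j(\alpha_j\we\beta_j\we\theta_j)&=-1,
\end{align*}
and each vanishes on all the other basis monomials.

\begin{lemma}\label{lem_cycles}
The functionals $\cC$ and $\cC_j$ vanish on exact forms.
\end{lemma}

\begin{proof}
Call a monomial active if one of the functionals is nonzero on it. An active monomial is either $\alpha_k\we\beta_k\we\theta_k$, or is horizontal with three distinct indices and an odd number of $\beta$'s. We go through a basis of $\Lambda^2\fg^*$, writing $\xi$ for one of the six horizontal basis forms.

Horizontal $2$-forms are closed. The form $d(\xi\we\theta_k)=-\xi\we\alpha_k\we\beta_k$ has a repeated index, so it is not active. Each monomial occurring in $d(\theta_k\we\theta_l)$, $d(\theta_k\we\zeta_l)$ or $d(\zeta_k\we\zeta_l)$ contains a $\zeta$, or contains a $\theta$ and involves two different indices. None of these is active. It remains to consider
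$$
d(\xi\we\zeta_k)=-\xi\we\alpha_k\we\theta_k+\xi\we\pi_k .
$$
If the index of $\xi$ is not $k$, the first term involves two indices and the second has a repeated index. If $\xi=\alpha_k$, the first term vanishes and the second has an even number of $\beta$'s in each monomial. Finally,
$$
d(\beta_k\we\zeta_k)=\alpha_k\we\beta_k\we\theta_k+\beta_k\we\alpha_{k+1}\we\alpha_{k+2}+\beta_1\we\beta_2\we\beta_3,
$$
and all four functionals vanish on this form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_determinant}]
Assume that $\Phi$ is invertible.

\emph{Step 1: The form of $\Phi$.}
The map $\Phi^*$ preserves weights and commutes with $d_\infty$. Hence $\Phi^*(\alpha_i\we\beta_i)=d_\infty\Phi^*\theta_i$ is a linear combination of the forms $\alpha_j\we\beta_j$. It is nonzero and decomposable, so exactly one index $j=\sigma(i)$ occurs. It follows that $\Phi^*$ maps the span of $\alpha_i,\beta_i$ onto that of $\alpha_j,\beta_j$, that $\Phi^*\theta_i$ is a multiple of $\theta_j$, and that $\sigma$ is a permutation. Similarly $\Phi^*(\alpha_i\we\theta_i)$ is a combination of the forms $\alpha_k\we\theta_k$, so $\Phi^*\alpha_i$ is a multiple of $\alpha_j$. Thus, with $j=\sigma(i)$,
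\begin{align*}
\Phi^*\alpha_i&=a_i\alpha_j,& \Phi^*\beta_i&=b_i\beta_j+t_i\alpha_j,\\
\Phi^*\theta_i&=a_ib_i\theta_j,& \Phi^*\zeta_i&=a_i^2b_i\zeta_j,
\end{align*}
where $a_i,b_i\neq0$. Setting $a:=|a_1a_2a_3|$ and $b:=|b_1b_2b_3|$, we have
\begin{equation}\label{eq_det}
|\det\Phi|=a^4b^3.
\end{equation}

\emph{Step 2: Relations in cohomology.}
If $\xi$ lies in the span of $\alpha_i$ and $\beta_i$, then $\xi\we\theta_i$ is closed, has weight $3$, and is annihilated by $\xi$. By Theorem~\ref{thm_pullback}(3),
\begin{equation}\label{eq_quadratic}
[\Phi^*\xi]\cup T(\xi\we\theta_i)=0.
\end{equation}
Taking $\xi=\alpha_i$, $\beta_i$ and $\alpha_i+\beta_i$, we deduce that
\begin{equation}\label{eq_polarized}
[\Phi^*\alpha_i]\cup T(\beta_i\we\theta_i)+[\Phi^*\beta_i]\cup T(\alpha_i\we\theta_i)=0.
\end{equation}
Since $\zeta_i$ has weight $3$, parts (1) and (2) of Theorem~\ref{thm_pullback} give
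\begin{equation}\label{eq_drop}
T(\alpha_i\we\theta_i)=T\pi_i=[\Phi^*\pi_i].
\end{equation}

\emph{Step 3: The coefficients $t_i$ vanish.}
By \eqref{eq_quadratic} and \eqref{eq_drop}, the form $\alpha_{\sigma(i)}\we\Phi^*\pi_i$ is exact. Let $k,l$ be the two indices other than $i$, in either order. The value of $\cC_{\sigma(k)}$ on this form is $\pm b_kt_l$. So $t_l=0$ by Lemma~\ref{lem_cycles}. Since $i$ was arbitrary, all the $t_l$ vanish. Writing $\varepsilon$ for the sign of $\sigma$, we obtain
$$
\Phi^*\pi_i=\varepsilon\big(a_{i+1}a_{i+2}\,\alpha_{j+1}\we\alpha_{j+2}+b_{i+1}b_{i+2}\,\beta_{j+1}\we\beta_{j+2}\big).
$$

\emph{Step 4: Conclusion.}
By Theorem~\ref{thm_pullback}(2), $T(\beta_i\we\theta_i)$ is represented by $a_ib_i^2\,\beta_j\we\theta_j+\kappa_i$ for some horizontal $2$-form $\kappa_i$. Hence \eqref{eq_polarized} and \eqref{eq_drop} say that
$$
a_i^2b_i^2\,\alpha_j\we\beta_j\we\theta_j+a_i\,\alpha_j\we\kappa_i+b_i\,\beta_j\we\Phi^*\pi_i
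$$
is exact. We have no information about $\kappa_i$, but both $\cC$ and $\cC_j$ vanish on every horizontal monomial containing $\alpha_j$. Applying these two functionals and dividing by $b_i$ gives
$$
a_i^2b_i=\varepsilon\,b_{i+1}b_{i+2},\qquad a_i^2b_i=\varepsilon\,a_{i+1}a_{i+2}.
$$
Take absolute values and multiply over $i$. The result is $a^2b=b^2$ and $a^2b=a^2$. Thus $a=b=1$, and $|\det\Phi|=1$ by \eqref{eq_det}.
\end{proof}

\section{Covolume}\label{sec_covolume}

We now compare the determinant of $\Phi$ with the measure of a wandering set, and prove the results in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm_covolume}]
Decompose $\mu$ into ergodic components. The cocycle is $L^3$ for almost every component, and $m(Y)$ is the average of the corresponding measures of $Y$. So we may assume that the action is ergodic. By monotone convergence we may also assume that $Y\subset S\times X$ for a finite set $S\subset\Lambda$.

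Let $\Phi$ be the asymptotic differential of the induced cocycle $\hat c$ in \eqref{eq_induction}. For $\gamma\in\Gamma\cap\delta_rB$ and $u\in D$,
$$
\hat c((x,u),\gamma)=c(x,\gamma)\,c(x\gamma,\gamma'),\qquad
\gamma':=\gamma^{-1}[u\gamma]=(\gamma^{-1}u\gamma)\{u\gamma\}^{-1}.
$$
By \eqref{eq_bch}, $\delta_r^{-1}\gamma'\to0$ uniformly in $u$ and $\gamma$. So $\gamma'$ has word length $o(r)$, and the length of $c(x\gamma,\gamma')$ is $o(r)$ in $L^1(X)$. Theorem~\ref{thm_blowdown} now shows that
$$
\delta_r^{-1}c(\cdot,\gamma)-\Phi(\delta_r^{-1}\gamma)\to0
$$
in probability, uniformly for $\gamma\in\Gamma\cap\delta_rB$. The same holds with $\lambda c(\cdot,\gamma)$ in place of $c(\cdot,\gamma)$, for each $\lambda\in S$.

Let $U$ be the Euclidean $\epsilon$-neighborhood of the convex set $\Phi(B)$. By the previous paragraph, each translate $Y\gamma$ with $\gamma\in\Gamma\cap\delta_rB$ lies in $(\Lambda\cap\delta_rU)\times X$, apart from a subset of measure $o(1)$, uniformly in $\gamma$. These translates are disjoint, so
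$$
\big(m(Y)-o(1)\big)\,\#(\Gamma\cap\delta_rB)\leq\#(\Lambda\cap\delta_rU).
$$
Divide by $r^\nu$ and apply \eqref{eq_counting}. Then let $\epsilon\to0$, so that $\vol U\to|\det\Phi|\vol B$. We obtain
$$
m(Y)\leq|\det\Phi|\,\frac{\covol\Gamma}{\covol\Lambda},
$$
and $|\det\Phi|\leq1$ by Proposition~\ref{prop_determinant}.
\end{proof}

\begin{remark}\label{rem_hall}
We recall a standard matching argument. Let $\Gamma,\Lambda$ be lattices in a simply connected nilpotent Lie group, with bounded fundamental domains $D,D'$. Join $\gamma$ to $\lambda$ when $\gamma D$ meets $\lambda D'$. This bipartite graph is locally finite. If $\covol\Lambda\leq\covol\Gamma$, comparing volumes shows that any $n$ elements of $\Gamma$ have at least $n$ neighbors. Hall's marriage theorem then gives an injection $f:\Gamma\to\Lambda$ with $\gamma^{-1}f(\gamma)$ bounded, and such a map is Lipschitz. If the covolumes are equal, Hall's condition holds on both sides, and $f$ can be chosen to be a bijection. It is then bilipschitz.
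\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose $\Gamma$ and $\Lambda$ are $L^p$ orbit equivalent with $p\geq3$, and let $c:X\times\Gamma\to\Lambda$ be the orbit cocycle. After discarding an invariant null set, freeness gives $c(x,\gamma)\neq0$ whenever $\gamma$ is not the identity. So $\{0\}\times X$ is a wandering set of measure $1$, and Theorem~\ref{thm_covolume} gives $\covol\Lambda\leq\covol\Gamma$. The reverse inequality follows by symmetry.

Conversely, lattices of equal covolume are bilipschitz by Remark~\ref{rem_hall}. Bilipschitz finitely generated amenable groups are $L^\infty$ orbit equivalent \cite{Sha,Sau}; see also \cite[Section 1]{DLT}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_applications}]
(1). Normalize the measure so that $m(X_\Lambda)=1$. Up to a null set, the coupling is $\Lambda\times X_\Lambda$, with the $\Gamma$-action defined by its cocycle, and $X_\Gamma$ is wandering. So the index is at most $\covol\Gamma/\covol\Lambda$. Exchanging the two groups gives the reverse inequality.

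(2). Sufficiency is Remark~\ref{rem_hall}. For necessity, suppose there is an injective $L$-Lipschitz map $\Gamma\to\Lambda$. Let $X$ be the set of all such maps $f$ with $f(0)=0$. It is nonempty, compact and metrizable for pointwise convergence, and $\Gamma$ acts on it by $(f\cdot\gamma)(h)=f(\gamma)^{-1}f(\gamma h)$. By amenability there is an invariant probability measure. The formula $c(f,\gamma)=f(\gamma)$ defines an $L^\infty$ cocycle, and $\{0\}\times X$ is wandering because every $f\in X$ is injective. Now apply Theorem~\ref{thm_covolume}.
\end{proof}

\begin{remark}\label{rem_step_two}
For finitely generated torsion-free nilpotent groups of step at most $2$, one does have $p_{OE}=p_{ME}$. Indeed, their Malcev completions are Carnot groups. If these are isomorphic, a dilation makes the covolumes equal, and both exponents are infinite by Remark~\ref{rem_hall}. Otherwise both exponents equal the ratio of the smaller growth degree to the larger, by \cite[Theorems 1.6 and 1.8]{DLT}.
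\end{remark}

\appendix

\section{Existence of the asymptotic differential}\label{app_blowdown}

We prove Theorem~\ref{thm_blowdown}, following the approach of \cite{Pan,Aus,Can}: first the abelianization, then horizontal lines, then products of these. Recall that $\delta_rv=rv$ for $v\in V_1$.

\emph{Step 1: The first layer.}
The first layer component $c^1$ is an additive cocycle. Hence $L(g):=\E\,c^1(\cdot,g)$ is a measurable homomorphism from $G$ to the first layer of $\fh$, and so it is linear. Fix $v\in V_1$. By the mean ergodic theorem for $x\mapsto xv$, together with \eqref{eq_growth}, the functions $r^{-1}c^1(\cdot,rv)$ converge in $L^1(X)$ to a function $\psi$ with mean $Lv$.

Given $h\in G$, write $h\cdot rv=rv\cdot h_r$. Then $\delta_r^{-1}h_r=(-v)\ast_r\delta_r^{-1}h\ast_rv\to0$. By \eqref{eq_growth}, the difference
$$
c^1(xh,rv)-c^1(x,rv)=c^1(x\cdot rv,h_r)-c^1(x,h)
$$
has $L^1$ norm $o(r)$. So $\psi(xh)=\psi(x)$ almost everywhere, and $\psi=Lv$ by ergodicity.

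\emph{Step 2: Horizontal lines.}
We claim that $c_r(\cdot,v)\to Lv$ in probability. Fix a positive integer $n$. The cocycle identity gives $c_r(x,v)=h_1\ast_r\dots\ast_rh_n$, where each $h_i$ has the distribution of $c_r(\cdot,v/n)$. Write $h_i=(Lv/n)\ast_\infty e_i$. By Step 1, $e_i^1\to0$ in $L^1(X)$ as $r\to\infty$. For $j\geq2$ we have $\|e_i^j\|\leq C(n^{-1}+|h_i|)^j$ by \eqref{eq_bch}. Since $j\leq p$, estimate \eqref{eq_growth} yields
$$
\limsup_{r\to\infty}\ \E\sum_{i=1}^n\|e_i\|\leq C/n,
$$
where $C$ depends on $v$ but not on $n$. Moreover
$$
h_1\ast_\infty\dots\ast_\infty h_n=Lv\ast_\infty e_1'\ast_\infty\dots\ast_\infty e_n',
$$
where $e_i'$ is the conjugate of $e_i$ by a point of the segment from $0$ to $Lv$. Thus $\|e_i'\|\leq C\|e_i\|$. By the triangle inequality for a left-invariant Riemannian metric, this product is close to $Lv$ whenever $\sum_i\|e_i\|$ is small. For fixed $n$ the $h_i$ are bounded in probability, so replacing $\ast_\infty$ with $\ast_r$ changes their product by $o(1)$ in probability. Letting $r\to\infty$ and then $n\to\infty$ proves the claim.

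\emph{Step 3: Conclusion.}
Every $g\in G_\infty$ can be written as $v_1\ast_\infty\dots\ast_\infty v_k$ with $v_i\in V_1$. Let $g_r:=v_1\ast_r\dots\ast_rv_k$, so that $g_r\to g$. By Step 2 and the cocycle identity,
$$
c_r(\cdot,g_r)\to Lv_1\ast_\infty\dots\ast_\infty Lv_k\qquad\text{in probability.}
$$
If $g_r'\to g$ is any other family, then $g_r'=g_r\ast_re_r$ with $e_r\to0$. By \eqref{eq_growth}, $c_r(\cdot,g_r')$ has the same limit. Therefore the limit depends only on $g$; call it $\Phi(g)$. The formula for the limit shows that $\Phi$ is a homomorphism which agrees with $L$ on $V_1$ and commutes with dilations. By \eqref{eq_growth} we have $|\Phi(g)|\leq C|g|$, so $\Phi$ is continuous. Finally, convergence along every family $g_r'\to g$ implies that the convergence is uniform on compact sets. \qed

\end{document}
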